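\documentclass[reqno]{amsart}

\usepackage{amsmath, amssymb, tikz, hyperref}

{\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
}

\numberwithin{equation}{section}
\numberwithin{figure}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\om}{\omega}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\st}[1]{\langle #1\rangle}
\tikzset{pt/.style={draw,shape=circle,inner sep=2pt},
         strict/.style={double distance=2pt}}

\begin{document}
\title{Descent counts and equality of $P$-partition generating functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McNamara and Ward determined when two labeled posets with at most three linear extensions have the same $(P,\om)$-partition generating function. Their proof is an induction whose base case is a computer search. We give a short direct proof that needs no computation. It uses a single invariant: the number of linear extensions with a descent at each position. We also show that this invariant no longer suffices for four linear extensions.
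\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Different skew diagrams can have the same skew Schur function, the first example being $s_{21}=s_{22/1}$. Such coincidences are the subject of \cite{BTvW06,McvW09,RSvW07}, among other papers. Every skew Schur function is the generating function $K_{(P,\om)}$ for the $(P,\om)$-partitions of some labeled poset, in the sense of Stanley \cite{Sta72} and Gessel \cite{Ges84}. One can therefore ask, more broadly, which labeled posets share a generating function. This question was taken up by McNamara and Ward \cite{McWa14}, and later for rooted trees by Hasebe and Tsujie \cite{HaTs17} and for naturally labeled posets by Liu and Weselcouch \cite{LiWe20}.

McNamara and Ward obtain a complete answer for posets with at most three linear extensions \cite[Theorem~6.1]{McWa14}; the case of two linear extensions is also in Ward's thesis \cite{War11}. Every nontrivial equality comes from $s_{21}=s_{22/1}$, from $s_{211}=s_{222/11}$, or from the conjugate of the latter, by attaching chains at the bottom and the top. The proof in \cite{McWa14} is by induction on the number of elements, and starts from a computer check of all labeled posets with at most five elements. Its inductive step calls on jump sequences, a deletion result, two involutions and Dilworth's Theorem.

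Our purpose is to prove this classification directly from the definition of $K_{(P,\om)}$. For each position, we count the linear extensions that have a descent there. These counts can be read from $K_{(P,\om)}$, and they determine the poset once we know the height at which its incomparable elements lie. They also determine this height to within one step. Comparing the counts at two neighboring heights then produces exactly the three equalities above.

The idea has two close precedents. The proof of \cite[Lemma~6.3]{McWa14} separates two posets by asking whether the first position is a descent of some, but not all, of the linear extensions. Liu and Weselcouch \cite[\S 2]{LiWe20} use the positions at which no descent occurs to find the ordinal summands of a naturally labeled poset. The additional step here is to keep the exact count at every position and to rebuild the poset from these numbers.

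Section~\ref{sec:prelim} contains the definitions and the basic examples. The descent counts are introduced in Section~\ref{sec:nec}. Section~\ref{sec:suff} gives a sufficient condition for equality, which we need only for the converse of the classification, but which also yields the two theorems of \cite[\S 5]{McWa14} on combining posets. The classification is stated and proved in Section~\ref{sec:few}, and Section~\ref{sec:open} discusses the limits of the method.

\section{Preliminaries}\label{sec:prelim}

Our conventions are those of \cite{McWa14}, with lighter notation.

\subsection{Labeled posets and their partitions}
A \emph{labeled poset} is a finite poset $P$ with a bijection $\om:P\to\{1,\dots,n\}$. We identify each element with its label and drop $\om$ from the notation. Thus $\prec$ denotes the order of $P$, while $<$ compares integers. For distinct integers $s$ and $t$, put
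\[
\st{st}=\begin{cases}1&\text{if } s>t,\\ 0&\text{if } s<t.\end{cases}
\]
An edge $s\prec t$ of the Hasse diagram is \emph{strict} if $\st{st}=1$ and \emph{weak} otherwise; strict edges are drawn doubled. We write $P\cong Q$ if some poset isomorphism preserves the type of every edge. Reversing the order of the labels exchanges the two types, and we denote the result by $\overline{P}$.

The set of linear extensions of $P$, written as words $\pi=\pi_1\cdots\pi_n$, is denoted $\LL(P)$. We say that $\pi$ has a \emph{descent at position $i$} if $\pi_i>\pi_{i+1}$.

A \emph{$P$-partition} is a map $f$ from $P$ to the positive integers such that $f(s)\le f(t)$ whenever $s\prec t$, with strict inequality if also $s>t$. It is enough to impose these conditions along the edges.

\subsection{The generating function $K_P$}
Write $x^f=\prod_{s\in P}x_{f(s)}$, and let $K_P=\sum_f x^f$, summed over all $P$-partitions $f$. We write $P\sim Q$ when $K_P=K_Q$.

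\begin{example}\label{exa:basic}
Start with a chain having $k$ edges, all strict. Form $V_k$ by joining its bottom element up to a new element $u$ by a weak edge. Form $\Lambda_k$ by joining instead its top element down to $u$ by a weak edge. See Figure~\ref{fig:basic}.

Let $e_m$ and $h_m$ be the elementary and complete homogeneous symmetric functions. Without the weak edge, either poset would have generating function $e_1e_{k+1}$. A map violates the weak edge exactly when $f(u)$ prolongs the strictly increasing sequence of values on the chain, at the bottom for $V_k$ and at the top for $\Lambda_k$. Hence
\[
K_{V_k}=e_1e_{k+1}-e_{k+2}=K_{\Lambda_k}.
\]
In the same way, $K_{\overline{V_k}}=h_1h_{k+1}-h_{k+2}=K_{\overline{\Lambda_k}}$. In \cite{McWa14}, $V_1\sim\Lambda_1$ is called the \emph{$s_{21}$ equivalence} and $V_2\sim\Lambda_2$ the \emph{$s_{211}$ equivalence}.
\end{example}

\begin{figure}[htbp]
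\begin{center}
\begin{tikzpicture}[scale=0.7]
\begin{scope}
\node[pt] (a) at (0.8,0) {}; \node[pt] (v) at (0,1) {}; \node[pt] (u) at (1.6,1) {};
\draw[strict] (a)--(v); \draw (a)--(u);
\node at (0.8,-0.8) {$V_1$}; \node at (2.4,0.5) {$\sim$};
\end{scope}
\begin{scope}[xshift=3.2cm]
\node[pt] (b) at (0.8,1) {}; \node[pt] (u) at (0,0) {}; \node[pt] (v) at (1.6,0) {};
\draw[strict] (v)--(b); \draw (u)--(b);
\node at (0.8,-0.8) {$\Lambda_1$};
\end{scope}
\begin{scope}[xshift=8.5cm]
\node[pt] (a) at (0.8,0) {}; \node[pt] (v) at (0,1) {}; \node[pt] (w) at (-0.8,2) {};
\node[pt] (u) at (1.6,1) {};
\draw[strict] (a)--(v)--(w); \draw (a)--(u);
\node at (0.8,-0.8) {$V_2$}; \node at (2.4,1) {$\sim$};
\end{scope}
\begin{scope}[xshift=11.7cm]
\node[pt] (b) at (0.8,2) {}; \node[pt] (u) at (0,1) {}; \node[pt] (w) at (1.6,1) {};
\node[pt] (v) at (2.4,0) {};
\draw[strict] (v)--(w)--(b); \draw (u)--(b);
\node at (1.2,-0.8) {$\Lambda_2$};
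\end{scope}
\end{tikzpicture}
\caption{The $s_{21}$ and $s_{211}$ equivalences.}
\label{fig:basic}
\end{center}
\end{figure}

\section{A necessary condition}\label{sec:nec}

\begin{definition}
The \emph{descent profile} of an $n$-element labeled poset $P$ is $d(P)=(d_1,\dots,d_{n-1})$, where $d_i$ is the number of linear extensions of $P$ with a descent at position $i$.
\end{definition}

The following consequence of the Gessel--Stanley expansion of $K_P$ \cite{Ges84,Sta72} is just as easy to prove from scratch.

\begin{proposition}\label{pro:profile}
If $P\sim Q$, then $|P|=|Q|$, $|\LL(P)|=|\LL(Q)|$ and $d(P)=d(Q)$.
\end{proposition}

\begin{proof}
The degree of $K_P$ is $n=|P|$, and the coefficient of $x_1\cdots x_n$ is $|\LL(P)|$. Given a $P$-partition with monomial $x_1\cdots x_{i-1}x_i^2x_{i+1}\cdots x_{n-1}$, list the elements by increasing value, putting the smaller label first at the one tie. The result is a linear extension with no descent at $i$, and each such linear extension arises exactly once. So the coefficient of this monomial is $|\LL(P)|-d_i$.
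\end{proof}

\section{A sufficient condition}\label{sec:suff}

The monomial $x^f$ records the smallest and largest values of $f$. This lets us combine equivalences.

\begin{proposition}\label{pro:glue}
Let $P_i\sim Q_i$ be nonempty labeled posets for $i=1,\dots,r$. Fix any collection of weak or strict inequalities among the quantities $\min f_i$ and $\max f_i$. The sum of $x^{f_1}\cdots x^{f_r}$ over the tuples $(f_1,\dots,f_r)$ satisfying these inequalities is the same whether each $f_i$ is a $P_i$-partition or each $f_i$ is a $Q_i$-partition.
\end{proposition}

\begin{proof}
Since $K_{P_i}=K_{Q_i}$, there is a bijection from $P_i$-partitions to $Q_i$-partitions that preserves $x^{f_i}$, and hence preserves $\min f_i$ and $\max f_i$. Apply these bijections coordinatewise.
\end{proof}

\begin{remark}\label{rem:glue}
Joining every maximal element of $P_i$ up to every minimal element of $P_j$ by weak edges imposes the condition $\max f_i\le\min f_j$. Joining a unique minimal element of $P_i$ up to a unique maximal element of $P_j$ by a weak edge imposes $\min f_i\le\max f_j$. Strict edges impose the corresponding strict inequalities. Any combination of such joins therefore preserves $\sim$. Joins of the first kind give \cite[Theorem~5.5]{McWa14}, and joins of the second kind give \cite[Theorem~5.9]{McWa14}. For a related substitution result, see \cite[\S 4]{BHK}.
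\end{remark}

\section{Posets with two or three linear extensions}\label{sec:few}

A poset with one linear extension is a chain, and its descent profile lists the types of its edges. So equivalent chains are isomorphic.

Nontrivial equivalences can be built from Example~\ref{exa:basic}. Given a pair of labeled posets, add a new bottom element to both, or a new top element to both, making the new edges all strict in both posets or all weak in both. Any pair reached by zero or more such steps is a \emph{chain extension} of the original pair. Pairs are unordered, and their members are taken up to isomorphism. By Remark~\ref{rem:glue}, every chain extension of $\{V_k,\Lambda_k\}$ or of $\{\overline{V_k},\overline{\Lambda_k}\}$ is an equivalent pair. The theorem of McNamara and Ward says that, with two or three linear extensions, there are no other nontrivial ones.

\begin{theorem}[{\cite[Theorem~6.1]{McWa14}}]\label{thm:main}
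Let $P$ and $Q$ be labeled posets with $P\sim Q$ and $P\not\cong Q$.
\begin{enumerate}
\item If $|\LL(P)|=2$, then $\{P,Q\}$ is a chain extension of $\{V_1,\Lambda_1\}$.
\item If $|\LL(P)|=3$, then $\{P,Q\}$ or $\{\overline{P},\overline{Q}\}$ is a chain extension of $\{V_2,\Lambda_2\}$.
\end{enumerate}
\end{theorem}

For the rest of this section, $|P|=n$ and $|\LL(P)|=k+1$ with $k\in\{1,2\}$. We first describe the underlying poset. The description is that of \cite[Lemma~6.2]{McWa14}, but we obtain it from the well-known connectivity of the graph of linear extensions (see, for example, \cite{Mas09}).

\begin{lemma}\label{lem:shape}
For some possibly empty words $A$ and $B$,
\[
\LL(P)=\begin{cases}
\{AuvB,\ AvuB\}&\text{if } k=1,\\
\{AuvwB,\ AvuwB,\ AvwuB\}&\text{if } k=2.
\end{cases}
\]
Consequently, $P$ has the form shown in Figure~\ref{fig:shape}, where $A$ and $B$ are chains.
\end{lemma}

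\begin{proof}
If $\pi$ and $\sigma$ are different linear extensions, then two adjacent letters of $\pi$ occur in the opposite order in $\sigma$. Swapping them gives a linear extension that disagrees with $\sigma$ on fewer pairs. So $\LL(P)$ is connected by swaps of adjacent letters, which settles $k=1$. If $k=2$, some linear extension is one swap away from each of the other two. These two swaps share a letter $u$, since otherwise performing both would give a fourth linear extension. This settles $k=2$. The last assertion holds because a poset is the intersection of its linear extensions.
\end{proof}

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=0.65]
\begin{scope}
\node[pt,label=left:$a$] (a) at (0,0) {};
\node[pt,label=left:$u$] (u) at (-1,1.5) {};
\node[pt,label=right:$v$] (v) at (1,1.5) {};
\node[pt,label=left:$b$] (b) at (0,3) {};
\draw (a)--(u)--(b) (a)--(v)--(b);
\draw[thick,dotted] (a)--(0,-1.1) (b)--(0,4.1);
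\node at (0.5,-0.6) {$A$}; \node at (0.5,3.6) {$B$};
\node at (0,-1.8) {$k=1$};
\end{scope}
\begin{scope}[xshift=6cm]
\node[pt,label=left:$a$] (a) at (0,0) {};
\node[pt,label=left:$u$] (u) at (-1,1.5) {};
\node[pt,label=right:$v$] (v) at (1,1) {};
\node[pt,label=right:$w$] (w) at (1,2) {};
\node[pt,label=left:$b$] (b) at (0,3) {};
\draw (a)--(u)--(b) (a)--(v)--(w)--(b);
\draw[thick,dotted] (a)--(0,-1.1) (b)--(0,4.1);
\node at (0.5,-0.6) {$A$}; \node at (0.5,3.6) {$B$};
\node at (0,-1.8) {$k=2$};
\end{scope}
\end{tikzpicture}
\caption{The posets of Lemma~\ref{lem:shape}, with edge types not shown.}
\label{fig:shape}
\end{center}
\end{figure}

Let $p$ be the length of $A$, let $a$ be its last letter, and let $b$ be the first letter of $B$. If $A$ is empty take $a=0$, if $B$ is empty take $b=n+1$, and set $d_0=d_n=0$. Since $\st{st}+\st{ts}=1$, counting descents in the words of Lemma~\ref{lem:shape} gives
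\begin{equation}\label{equ:profile}
(d_p,\dots,d_{p+k+1})=
\begin{cases}
\bigl(\st{au}+\st{av},\ \ 1,\ \ \st{ub}+\st{vb}\bigr)&\text{if } k=1,\\[3pt]
\bigl(\st{au}+2\st{av},\ \ 1+\st{vw},\ \ 1+\st{vw},\ \ \st{ub}+2\st{wb}\bigr)&\text{if } k=2.
\end{cases}
\end{equation}
Every other entry of $d(P)$ belongs to an edge inside $A$ or $B$, and equals $k+1$ or $0$ according as that edge is strict or weak.

\begin{lemma}\label{lem:recover}
The data $k$, $p$ and $d(P)$ determine $P$ up to isomorphism.
\end{lemma}

\begin{proof}
They determine the underlying poset and the types of the edges inside $A$ and $B$. We read the other types from \eqref{equ:profile}. If $k=1$, choose the names so that $u<v$. Then $\st{au}\ge\st{av}$ and $\st{ub}\le\st{vb}$, so each sum determines its two terms. If $k=2$, then $\st{vw}=d_{p+1}-1$, and the remaining four types are the binary digits of $d_p$ and $d_{p+3}$.
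\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{pro:profile}, $P$ and $Q$ have the same $n$, the same $k$ and the same profile $d$. Use primes for the notation attached to $Q$. Lemma~\ref{lem:recover} shows that $p\ne p'$, and we may assume that $p<p'$. Let $S=\{i: 0<d_i<k+1\}$. By \eqref{equ:profile} and the sentence after it,
\[
\{p+1,\dots,p+k\}\subseteq S\subseteq\{p,\dots,p+k+1\},
\]
and the same holds with $p'$ in place of $p$. This forces
\[
p'=p+1\qquad\text{and}\qquad S=\{p+1,\dots,p+k+1\}.
\]

In particular, $p+k+1<n$ and $p'>0$, so $b$ is an element of $P$ and $a'$ is an element of $Q$. Let $P_0$ and $Q_0$ be the subposets occupying places $p+1,\dots,p+k+2$ in the linear extensions of $P$ and $Q$. That is,
\[
P_0=\{u,v,w,b\}\qquad\text{and}\qquad Q_0=\{a',u',v',w'\},
\]
with $w$ and $w'$ omitted when $k=1$. Each of $P$ and $Q$ is built from its subposet by adding $p$ bottom elements and $n-p-k-2$ top elements, one at a time. The edges added at a given step are the pairs found in places $i$ and $i+1$ of the linear extensions, for one position $i\notin S$ that is the same for $P$ and $Q$. In both posets, these edges are all strict if $d_i=k+1$ and all weak if $d_i=0$. Hence $\{P,Q\}$ is a chain extension of $\{P_0,Q_0\}$.

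To identify $P_0$ and $Q_0$, we compute the entries $d_i$ with $i\in S$ from \eqref{equ:profile}, once in $P$ and once in $Q$. For $k=1$ we get
\[
\bigl(1,\ \ \st{ub}+\st{vb}\bigr)=\bigl(\st{a'u'}+\st{a'v'},\ \ 1\bigr).
\]
So $P_0$ and $Q_0$ each have one strict and one weak edge, which means that $P_0\cong\Lambda_1$ and $Q_0\cong V_1$. For $k=2$ we get
\[
\bigl(1+\st{vw},\ \ 1+\st{vw},\ \ \st{ub}+2\st{wb}\bigr)
=\bigl(\st{a'u'}+2\st{a'v'},\ \ 1+\st{v'w'},\ \ 1+\st{v'w'}\bigr).
\]
The first two entries agree, as do the last two, so this triple is $(2,2,2)$ or $(1,1,1)$. In the first case, the edges $ub$ and $a'u'$ are weak and the other four are strict, so $P_0\cong\Lambda_2$ and $Q_0\cong V_2$. In the second case every type is the opposite one, so $\{\overline{P},\overline{Q}\}$ is a chain extension of $\{V_2,\Lambda_2\}$.
\end{proof}

\section{Open problems and concluding remarks}\label{sec:open}

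\subsection{The strength of the descent profile}
The hypothesis $P\sim Q$ entered the proof only through Proposition~\ref{pro:profile}, and all the pairs in Theorem~\ref{thm:main} are equivalent. So for posets with at most three linear extensions, the converse of Proposition~\ref{pro:profile} holds. In other words, among such posets with $n$ elements, $K_P$ is determined by the $n$ coefficients used in the proof of that proposition.

\subsection{Four linear extensions}
This converse fails at the next step. Let $P$ have the antichain $\{1,4\}$ entirely below the antichain $\{2,3\}$, and let $Q$ have $\{2,3\}$ entirely below $\{1,4\}$. Then
\[
\LL(P)=\{1423,1432,4123,4132\},\qquad \LL(Q)=\{2314,2341,3214,3241\},
\]
and $d(P)=d(Q)=(2,2,2)$. However, $x_1x_2^3$ occurs in $K_P$ and not in $K_Q$.

McNamara and Ward point out the difficulty of the case of four linear extensions at the end of \cite[\S 6]{McWa14}. The two posets just given are distinguished by the number of linear extensions with descents at both positions $1$ and $2$, which suggests a way forward.

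\begin{question}
For a labeled poset $P$ with four linear extensions, is $K_P$ determined by $d(P)$ together with the number of linear extensions having descents at both $i$ and $j$, for all $i<j$?
\end{question}

\end{document}
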